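\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\W}{\mathscr W}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
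\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HRH}{\operatorname{HRH}}
\newcommand{\lcdef}{\operatorname{lcdef}}
\newcommand{\rank}{\operatorname{rank}}

\title[Local cohomology on flag varieties]{Local cohomology with Schubert support on arbitrary flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the composition factors and weights of the local cohomology modules supported in any Schubert variety of any flag variety $G/P$. The multiplicities are the Betti numbers of a Bruhat interval with coefficients in a nested family of subspaces attached to a Soergel bimodule. We then show that homology is an unavoidable part of the answer: in type $\mathsf A$, the Betti numbers of every finite simplicial complex occur as multiplicities. Detecting a composition factor and bounding the local cohomological defect at a point are both PSPACE-complete problems. Hence the counting rules known for Hermitian symmetric spaces cannot extend to complete flag varieties unless $\mathrm{NP}=\mathrm{PSPACE}$. In contrast, the Hodge rational homology level of every Schubert variety can be read from its Poincar\'e polynomial.
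\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $Z$ be a closed subvariety of a smooth complex variety $X$ of dimension $d_X$. By Saito's theory \cite{Sai}, each local cohomology sheaf $\sH^q_Z(\sO_X)$ underlies a mixed Hodge module $\sH^q_Z(\sO_X^H)$. The simple constituents of these modules control the local cohomological defect of $Z$ and its Hodge rational homology level \cite{DOR,PP}. They have been studied in detail for monomial ideals \cite{Mus}, determinantal and Pfaffian varieties \cite{RW}, and toric varieties \cite{KV}.

For a Schubert variety in $X=G/P$, the problem goes back to Kempf's Grothendieck--Cousin complex \cite{Kem}, which computes local cohomology by dual Verma modules. Raben-Pedersen used it to obtain qualitative results for $G/B$ (see the account in \cite[Section 1.1]{Per1}). Perlman lifted the complex to mixed Hodge modules and evaluated it, first for Grassmannians \cite{Per1} and then for all compact Hermitian symmetric spaces \cite{Per2}. His answers are counting rules. They rely on the fact that the Verma modules in question are multiplicity free, which fails already for $\mathrm{SL}_4/B$.

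In this article we treat all flag varieties. Let $G$ be a semisimple complex group with Cartan subalgebra $\mathfrak h$ and Weyl group $\W$. We index the Schubert cells $O_x\subseteq X$ and their closures $Z_x$ by the minimal coset representatives $x\in\W^P$, so that $Z_x$ has codimension $\ell(x)$. Put
\[
\sL_{t,i}=\IC^H_{Z_t}(i-\ell(t)).
\]
This simple Hodge module has weight $d_X+\ell(t)-2i$, and its Hodge filtration begins in level $i$.

Let $R=\operatorname{Sym}(\mathfrak h)$, with $\mathfrak h$ in degree one. For a reduced word $\underline s=(s_1,\ldots,s_k)$ of $t\in\W$, the \defi{Soergel bimodule} $\sB_t$ is the indecomposable graded summand of
\[
\sB(\underline s)=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_k}}R
\]
that is nonzero in degree zero. For $y\in\W$, let $R_y$ be $R$ with its right action twisted by $y$. Taking constant terms gives a map $\kappa:R_y\to\C$, and we set
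\begin{equation}\label{eq:V}
V_y(t)_i=\{\kappa\circ\phi\mid \phi:\sB_t\to R_y\text{ is a bimodule map of degree }-i\}.
\end{equation}
As $y$ varies, these are subspaces of one finite dimensional space, the dual of the degree $i$ part of $\sB_t$. They vanish unless $y\leq t$, and $V_z(t)_i\subseteq V_y(t)_i$ whenever $y\leq z$ (Theorem~\ref{thm:subspaces}).

Following \cite{BGG}, fix a sign $\varepsilon(z,y)$ for each Bruhat cover $y\lessdot z$, so that the four signs in any interval of length two have product $-1$. Define a chain complex $K(x,t)_i$ by
\begin{equation}\label{eq:K}
K_q(x,t)_i=\bigoplus_{\substack{y\in\W,\ y\geq x\\ \ell(y)=q}}V_y(t)_i .
\end{equation}
For $y\lessdot z$, the component $V_z(t)_i\to V_y(t)_i$ of its differential is $\varepsilon(z,y)$ times the inclusion.

\begin{thmx}\label{thm:A}
Let $X=G/P$ be any flag variety. For all $x\in\W^P$, $q\geq0$ and $p\in\mathbb Z$,
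\[
\Gr^W_p\sH^q_{Z_x}(\sO_X^H)\cong
\bigoplus_{\substack{t\in\W^P,\ i\geq0\\ d_X+\ell(t)-2i=p}}
\sL_{t,i}^{\oplus \dim H_q(K(x,t)_i)}.
\]
\end{thmx}

\noindent The dimension of $V_y(t)_i$ is the $i$-th coefficient of the Kazhdan--Lusztig polynomial $P_{y,t}$. When these dimensions are at most one, Theorem~\ref{thm:A} expresses the multiplicity as a reduced Betti number of a subposet of the interval $[x,t]$, in the manner of Hochster's formula (Corollary~\ref{cor:hochster}). For the Hodge rational homology level, no homology is needed.

\begin{thmx}\label{thm:B}
Let $Z\subseteq G/P$ be a Schubert variety of dimension $n$, containing $f_i$ Schubert cells of dimension $i$. Then
\[
\HRH(Z)=\min\{i\mid f_i\neq f_{n-i}\}-1,
\]
where $\min\varnothing=+\infty$.
\end{thmx}

\noindent The case $\HRH(Z)=+\infty$ is the Carrell--Peterson criterion \cite{Car}. For Hermitian symmetric spaces, a different formula is given in \cite[Section 4.3]{Per2}. The combinatorial half of our proof is an argument of Bj\"orner--Ekedahl \cite[Theorem C]{BE}.

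To prove Theorem~\ref{thm:A}, we pull back to the complete flag variety. There all Verma modules embed in a single one, and every differential of the dual Grothendieck--Cousin complex becomes a signed sum of inclusions. Soergel's functor \cite{Soe90} turns these submodules into the subspaces \eqref{eq:V}, and Irving's rigidity theorem \cite{Irv} matches weights with degrees. The nesting of the subspaces is a form of the monotonicity of Kazhdan--Lusztig polynomials, due to Irving \cite{Irv} and Braden--MacPherson \cite{BM}.

\subsection*{Organization}
Section~\ref{sec:typeA-intro} states our results for type $\mathsf A$. After the preliminaries of Section~\ref{sec:prelim}, we describe inclusions of Verma modules in Section~\ref{sec:verma} and prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:lc}. Sections~\ref{sec:universal} and~\ref{sec:complexity} contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

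\subsection{Complete flags in type $\mathsf A$}\label{sec:typeA-intro}
In the Hermitian case, the weight pieces of the Grothendieck--Cousin complex split into Koszul complexes, and one only has to count those that survive \cite{Per2}. One might hope to simplify \eqref{eq:K} in the same way. We show instead that arbitrary homology occurs.

A simplicial complex is \defi{flag} if every set of pairwise adjacent vertices is a face. Such a complex is specified by its graph, and every finite complex has a flag subdivision.

\begin{thmx}\label{thm:C}
Let $\Delta$ be a flag complex on $\nu\geq1$ vertices. In time polynomial in $\nu$, one can construct integers $N,q_0,m$ and permutations $x\leq t$ in $S_N$ with the following properties. Let $X$ be the variety of complete flags in $\C^N$, let $0\leq j\leq\nu$, and put $\beta_j=\dim\widetilde H^j(\Delta;\Q)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
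\item The multiplicity of $\sL_{t,m}$ in $\sH^{q_0-j}_{Z_x}(\sO_X^H)$ is $\beta_j$.
\item If $\beta_k=0$ for all $k<j$, then on an open neighborhood of $O_t$ we have
\[
\sH^{q_0-j}_{Z_x}(\sO_X)\cong\IC_{Z_t}^{\oplus\beta_j},
\qquad \sH^q_{Z_x}(\sO_X)=0\quad\text{for }q>q_0-j.
\]
\end{enumerate}
\end{thmx}

Earlier results in this spirit concern intersection cohomology: Polo realized arbitrary Kazhdan--Lusztig polynomials \cite{Pol}, and Williamson produced large torsion \cite{Wil}. Our construction also sees torsion in $\Delta$. As a result, the arithmetic rank of a Kazhdan--Lusztig ideal can exceed its cohomological dimension by an arbitrarily large amount (Corollary~\ref{cor:ara}).

For $x\leq t$, the \defi{local cohomological defect along $O_t$} is
\[
\lcdef_t(Z_x)=\max\{q-\ell(x)\mid O_t\subseteq\operatorname{Supp}\sH^q_{Z_x}(\sO_X)\}.
\]

\begin{thmx}\label{thm:D}
The following problems are PSPACE-complete. The input is an integer $q$ and permutations $x\leq t$ in $S_N$ in one-line notation, and $X$ is the variety of complete flags in $\C^N$.
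\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Decide whether $\IC_{Z_t}$ is a composition factor of $\sH^q_{Z_x}(\sO_X)$.
\item Decide whether $\lcdef_t(Z_x)\geq q$.
\end{enumerate}
\end{thmx}

The rules of \cite{Per1,Per2} count objects of polynomial size that can be recognized in polynomial time. A rule of this kind for complete flags would put problem (i) in NP, and would therefore imply $\mathrm{NP}=\mathrm{PSPACE}$. A rule with signs would imply $\mathrm{PP}=\mathrm{PSPACE}$. Part (ii) concerns a prescribed cell. Theorem~\ref{thm:A} also computes the maximum of the defect over all cells, but we do not determine the complexity of that maximum.

\begin{example}
Let $\W=S_5$, $x=s_2s_3$ and $t=s_2s_1s_3s_2s_4s_3$. For this word $\sB_t=\sB(\underline s)$, and $P_{y,t}(1)$ is the number of subwords with product $y$ \cite{BW}. Thus $V_x(t)_1$ is a plane. The other nonzero terms of $K(x,t)_1$ are three lines, indexed by $s_2s_1s_3$, $s_2s_4s_3$ and $s_2s_3s_2$. So $K(x,t)_1$ is a map $\C^3\to\C^2$ from degree three to degree two.

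A subword $\sigma$ with partial products $\sigma_0=e,\sigma_1,\ldots,\sigma_6=y$ defines a bimodule map
\[
\phi_\sigma:\sB_t\to R_y,\qquad g_0\otimes\cdots\otimes g_6\longmapsto\textstyle\prod_j\sigma_j(g_j).
\]
Label subwords by their positions. The differences $\phi_{123}-\phi_{126}$ and $\phi_{156}-\phi_{456}$ are each divisible by a coroot, and the constant terms of the quotients span the first two lines. The first of these functionals kills all linear forms placed in the factor $g_1$, and the second does not. Hence the differential is onto, and $H_3(K(x,t)_1)=\C$.

Both $x$ and $t$ index Schubert varieties of the six dimensional Grassmannian, where $Z_t$ is a point and $Z_x$ is locally the variety of $2\times3$ matrices of rank at most one. We recover the familiar copy of $\IC_{\{0\}}$ in its third local cohomology module, in weight $6+6-2=10$.\hfill\mbox{$\diamond$}
\end{example}

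\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed Hodge modules}
We follow the conventions of \cite[Section 2.1]{Per2}. In particular, $\sO_X^H=\Q^H_X[d_X]$, and $\IC_Z^H(k)$ is pure of weight $\dim Z-2k$. The Hodge filtration of $\IC_Z^H(k)$ begins in level $\operatorname{codim}Z+k$ (see \cite[Section 4.3]{Per2}). Morphisms are strict for $F_\bullet$ and $W_\bullet$, and pure modules are semisimple.

We write $M^*=(\mathbb DM)(-d_X)$, which is an exact contravariant involution. For $Z\subseteq X$ closed, duality gives
\begin{equation}\label{eq:duality}
\sH^q_Z(\sO_X^H)^*\cong H^{d_X-q}(\Q_Z^H).
\end{equation}
Here cohomology is taken in mixed Hodge modules, so it corresponds to perverse cohomology.

\subsection{Flag and Schubert varieties}\label{sec:flag}
Let $B,B^-\subseteq G$ be opposite Borel subgroups, and let $P\supseteq B^-$. For a minimal representative $x\in\W^P$ of a coset in $\W/\W_P$, put $O_x=BxP/P$. Then $Z_y\subseteq Z_x$ if and only if $x\leq y$. Let $\sM_y$ be the extension by zero of $\Q^H_{O_y}[\dim O_y]$. We have
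\[
\sM_y^*\cong\sH^{\ell(y)}_{O_y}(\sO_X^H),\qquad \IC^H_{Z_t}(-i)^*\cong\sL_{t,i}.
\]
Write $P_{y,t}(v)=\sum_ip_{y,t,i}v^i$. We use two results of Kashiwara--Tanisaki \cite[Theorems 1.1 and 1.3]{KT}.
\begin{itemize}
\item[(K1)] The stalks of $\IC^H_{Z_x}[-\dim Z_x]$ vanish in odd degrees. In degree $2i$ they are sums of copies of $\Q(-i)$.
\item[(K2)] Every composition factor of $\sM_y$ has the form $\IC^H_{Z_t}(-i)$ with $i\geq0$. If $P=B^-$, this factor has multiplicity $p_{y,t,i}$.
\end{itemize}

Bruhat intervals in $\W$ are shellable, and those of length two have four elements \cite[Section 2.7]{BB}. Consequently any two maximal chains of an interval are connected by \defi{flips}, each of which changes one element. Moreover, $(x,t]$ is the face poset of a regular CW ball \cite{Bjo}.

\subsection{Verma modules and the Grothendieck--Cousin complex}\label{sec:cousin}
Suppose $X=G/B^-$. Let $\mathcal O_0$ be the principal block of the BGG category. Write $M_y$, $L_y$ and $\sP_y$ for the Verma module of highest weight $y\rho-\rho$, its simple quotient, and its projective cover. Then $M_e=\sP_e$. The space $\Hom(M_z,M_y)$ is spanned by an injection if $y\leq z$, and is zero otherwise. We therefore regard every $M_y$ as a submodule of $M_e$.

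By Beilinson--Bernstein localization, $\Gamma(X,-)$ is exact and fully faithful on $\mathscr D_X$-modules. It takes $\sM_y$ to $M_y$ and $\IC_{Z_t}$ to $L_t$ \cite[Chapters 11--12]{HTT}. In this way $M_y$ acquires a weight filtration.

By \cite[Theorem 3.1]{Per1}, the module $\sO_X^H$ has a resolution $\mathscr{GC}^\bullet$ by mixed Hodge modules with
\[
\mathscr{GC}^q=\bigoplus_{\ell(y)=q}\sM_y^*.
\]
The summands with $y\geq x$ form a subcomplex $\mathscr{GC}^\bullet_x$, whose cohomology is $\sH^\bullet_{Z_x}(\sO^H_X)$.

Finally, $M_e$ has Loewy length $d_X+1$, and its socle and radical filtrations coincide \cite{Irv}. It follows that $M_e$ has exactly one filtration with $d_X+1$ semisimple layers.

\subsection{Soergel bimodules}\label{sec:soergel}
Put $\overline\sB_t=\C\otimes_R\sB_t$, a graded right $R$-module. Let $\widehat R$ be the localization of $R$ at the origin. The following results are due to Soergel \cite{Soe90,Soe92}. See also \cite[Theorem 5.15]{Soe07} for (S1) and \cite[Sections 2--3]{Fie} for (S3).
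\begin{itemize}
\item[(S1)] The bimodule maps $\sB_t\to R_y$ form a free $R$-module with $p_{y,t,i}$ generators of degree $-i$.
\item[(S2)] There is an exact functor $\VV$ from $\mathcal O_0$ to right $R$-modules that is fully faithful on projectives. It satisfies $\VV\sP_t\cong\overline\sB_t$ and $\VV M_y\cong\C$.
\item[(S3)] The modules $\sP_t$ and $M_y$ are the specializations of objects $\widehat\sP_t$ and $\widehat M_y$ of the deformed category $\mathcal O$ over $\widehat R$, and $\widehat\sP_t$ is projective. There is a functor $\widehat\VV$ to $(\widehat R,R)$-bimodules, specializing to $\VV$, with
\[
\widehat\VV\widehat\sP_t\cong\widehat R\otimes_R\sB_t,\qquad
\widehat\VV\widehat M_y\cong\widehat R\otimes_RR_y.
\]
\item[(S4)] A nonzero map $\overline\sB_u\to\overline\sB_t$ of degree $k$ satisfies $2k+\ell(u)-\ell(t)\geq0$. Equality holds only if $u=t$ and the map is a scalar.
\item[(S5)] In the Hecke algebra, with $(T_s+1)(T_s-v)=0$, write
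\[
(T_{s_1}+1)\cdots(T_{s_k}+1)=\sum_{u,j}c_{u,j}\,v^j\sum_yP_{y,u}(v)T_y.
\]
Then $\sB(\underline s)\cong\bigoplus_{u,j}\sB_u(-j)^{\oplus c_{u,j}}$, where $\sB_u(-j)$ begins in degree $j$.
\end{itemize}
We always take the isomorphisms in (S2) to be the specializations of those in (S3).

\section{Inclusions of Verma modules}\label{sec:verma}

Throughout this section $X=G/B^-$. The main result describes all of the submodules $M_y\subseteq M_e$ at once, together with their weights.

\subsection{The subspaces attached to a bimodule}
Put $V_y(t)=\bigoplus_iV_y(t)_i$, a subspace of $\Hom_R(\overline\sB_t,\C)$. Since $M_e$ is projective, (S2) gives an isomorphism
\[
\Psi_t:\Hom(\sP_t,M_e)\xrightarrow{\ \sim\ }\Hom_R(\overline\sB_t,\C).
\]

\begin{theorem}\label{thm:subspaces}
For all $y,t\in\W$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:filtered}
\Psi_t\big(\Hom(\sP_t,W_{d_X-j}M_y)\big)=\bigoplus_{\ell(t)-2i\geq j}V_y(t)_i.
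\end{equation}
Moreover, $\dim V_y(t)_i=p_{y,t,i}$, and $V_z(t)_i\subseteq V_y(t)_i$ whenever $y\leq z$.
\end{theorem}

We first normalize the complex $C_\bullet=\Gamma(X,(\mathscr{GC}^\bullet)^*)$. It is a resolution of $L_e$ with $C_q=\bigoplus_{\ell(y)=q}M_y$. For each cover $y\lessdot z$, the component $M_z\to M_y$ of its differential is a scalar $c(z,y)$ times the inclusion. The next lemma is the known uniqueness of the BGG resolution, and we include its short proof.

\begin{lemma}\label{lem:signs}
There is a function $\lambda:\W\to\C^\times$ such that $\lambda(y)c(z,y)=\varepsilon(z,y)\lambda(z)$ for every cover $y\lessdot z$. In particular, $c(z,y)\neq0$.
\end{lemma}

\begin{proof}
Because the differential squares to zero, a flip changes the product of the scalars $c$ along a maximal chain of $[e,z]$ by a factor of $-1$. The same holds for $\varepsilon$.

We show that $c(z,y)\ne0$ by induction on $\ell(z)$. By induction, the product along a maximal chain of $[e,z]$ vanishes exactly when its top factor does. Any two such chains are connected by flips, so if one $c(z,y)$ vanishes, then all of them do. In that case $M_z$ consists of cycles, and hence of boundaries. This is impossible, since $L_z$ is not a composition factor of $C_{\ell(z)+1}$.

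Now let $\lambda(z)$ be the product of the ratios $c/\varepsilon$ along a maximal chain of $[e,z]$. This product is unchanged by flips, so $\lambda$ is well defined and has the required property.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspaces}]
We first ignore weights. Let $\psi\in\Hom(\sP_t,M_y)$. Since $\widehat\sP_t$ is projective, $\psi$ lifts to $\widehat\psi:\widehat\sP_t\to\widehat M_y$. By (S3), the map $\widehat\VV\widehat\psi$ is an $\widehat R$-linear combination of bimodule maps $\sB_t\to R_y$. Its specialization $\VV\psi$ therefore lies in $V_y(t)$. By (S2), the functor $\VV$ takes the inclusion $M_y\subseteq M_e$ to a nonzero scalar. Hence
\begin{equation}\label{eq:unfiltered}
\Psi_t(\Hom(\sP_t,M_y))\subseteq V_y(t).
\end{equation}
The left side has dimension $[M_y:L_t]=P_{y,t}(1)$ by (K2), whereas (S1) gives $\dim V_y(t)_i\leq p_{y,t,i}$. Thus \eqref{eq:unfiltered} is an equality and $\dim V_y(t)_i=p_{y,t,i}$. The nesting assertion follows from $M_z\subseteq M_y$.

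Next we prove \eqref{eq:filtered} for $y=e$. Consider the algebra
\[
A=\operatorname{End}\Big(\bigoplus_t\sP_t\Big)=\operatorname{End}_R\Big(\bigoplus_t\overline\sB_t\Big),
\]
and place a map $\overline\sB_u\to\overline\sB_t$ of degree $k$ in degree $2k+\ell(u)-\ell(t)$. By (S4), this is a nonnegative grading with $A_0$ semisimple. The $A$-module corresponding to $M_e$ is $\bigoplus_tV_e(t)$. It is graded, with $V_e(t)_i$ in degree $\ell(t)-2i$, and its degrees lie between $0$ and $d_X$. The submodules of elements of degree at least $j$ thus give a filtration of $M_e$ with $d_X+1$ semisimple layers.

By (K2), the weights of $\sM_e$ also lie between $0$ and $d_X$. So the submodules $W_{d_X-j}M_e$ form a second such filtration. The two filtrations agree by Section~\ref{sec:cousin}, which proves \eqref{eq:filtered} for $y=e$.

For general $y$, compose the components of the differential of $(\mathscr{GC}^\bullet)^*$ along a maximal chain of $[e,y]$. By Lemma~\ref{lem:signs}, the result is an injective morphism of mixed Hodge modules $\sM_y\to\sM_e$. Strictness gives $W_kM_y=M_y\cap W_kM_e$. Since $V_y(t)$ is a graded subspace of $V_e(t)$, equation \eqref{eq:filtered} follows.
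\end{proof}

\section{Local cohomology with support in Schubert varieties}\label{sec:lc}

\subsection{Proof of the local cohomology formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:duality}, (K2) and the cell decomposition of $Z_x$, every composition factor of $\sH^q_{Z_x}(\sO_X^H)$ has the form $\sL_{t,i}$ with $i\geq0$. Since the weight pieces are semisimple, it suffices to find the multiplicities.

Let $\pi:G/B^-\to G/P$ be the projection, of relative dimension $r$. For $t\in\W^P$, the preimage of $Z_t$ is the Schubert variety with the same index. The exact functor $\pi^*[r]$ preserves the trivial Hodge module, commutes with local cohomology, and takes $\sL_{t,i}$ to $\sL_{t,i}$. We may therefore assume that $P=B^-$.

The complex $C(x)_\bullet=\Gamma(X,(\mathscr{GC}_x^\bullet)^*)$ is the quotient of $C_\bullet$ formed by the $M_y$ with $y\geq x$. Multiplying each $M_y$ by the scalar $\lambda(y)$ of Lemma~\ref{lem:signs} preserves weights and replaces $c(z,y)$ by $\varepsilon(z,y)$. Theorem~\ref{thm:subspaces} then gives an isomorphism of complexes
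\begin{equation}\label{eq:complexes}
\Hom\big(\sP_t,\Gr^W_{d_X-\ell(t)+2i}C(x)_\bullet\big)\cong K(x,t)_i.
\end{equation}
The functors $\Gr^W$, $\Gamma$ and $\Hom(\sP_t,-)$ are exact. Hence $\dim H_q(K(x,t)_i)$ is the multiplicity of $\IC_{Z_t}$ in the part of $\sH^q_{Z_x}(\sO^H_X)^*$ of weight $d_X-\ell(t)+2i$. This is the multiplicity of $\IC^H_{Z_t}(-i)$, and applying $(-)^*$ completes the proof.
\end{proof}

\begin{remark}
For $P=B^-$, the same argument identifies $\Hom(\sP_t,\Gamma(X,\mathbb D\sH^q_{Z_x}(\sO_X)))$ with $\bigoplus_iH_q(K(x,t)_i)$, compatibly with all maps $\overline\sB_u\to\overline\sB_t$. Together with this action of $A$, the complexes \eqref{eq:K} therefore determine local cohomology as a $\mathscr D_X$-module, including its extensions.
\end{remark}

\subsection{Consequences of the formula}
Since $O_t\subseteq Z_u$ exactly when $u\leq t$, Theorem~\ref{thm:A} gives
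\begin{equation}\label{eq:lcdef}
\lcdef_t(Z_x)=\max\{q-\ell(x)\mid H_q(K(x,u)_i)\neq0\text{ for some $i$ and some $u\leq t$ in $\W^P$}\}.
\end{equation}
Taking $O_t$ to be the closed cell gives the local cohomological defect of $Z_x$. In the following case, the multiplicities depend only on Kazhdan--Lusztig polynomials and the Bruhat order.

\begin{cor}\label{cor:hochster}
Let $x<t$ in $\W^P$, and suppose $p_{x,t,i}=1$. Let $\Sigma$ be the order complex of
\[
\{y\in\W\mid x<y\leq t,\ p_{y,t,i}\neq0\}.
\]
Then $\sL_{t,i}$ has multiplicity $\dim\widetilde H_{q-\ell(x)-1}(\Sigma;\C)$ in $\sH^q_{Z_x}(\sO_X^H)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:subspaces}, the displayed set is a lower ideal of $(x,t]$, and $V_y(t)_i=V_x(t)_i\cong\C$ for each of its elements. The set is thus the face poset of a regular CW complex homeomorphic to $\Sigma$, in which $y$ has dimension $\ell(y)-\ell(x)-1$. Up to a shift, $K(x,t)_i$ is its augmented cellular chain complex.
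\end{proof}

\subsection{Hodge rational homology level}
Let $Z$ have codimension $c$. One has $\HRH(Z)\geq k$ if and only if $F_k$ vanishes on $\sH^c_Z(\sO_X^H)/\IC^H_Z(-c)$ and on $\sH^q_Z(\sO_X^H)$ for all $q>c$ (see \cite{DOR,PP} and \cite[Section 4.3]{Per2}). For a Schubert variety, $\HRH(Z)+1$ is therefore the least $i$ such that some $\sL_{t,i}$ occurs in one of these modules.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a cell $O_y\subseteq Z$, let $Q_y(v)$ be the polynomial whose $i$-th coefficient is the dimension of the stalk of $\IC_Z[-n]$ along $O_y$ in degree $2i$. Let $k\geq1$ be the least positive exponent occurring in any $Q_y$. If there is none, then $Z$ is a rational homology manifold and both sides of the formula are $+\infty$.

Let $T$ be the cone of $\Q^H_Z[n]\to\IC^H_Z$. The induced map $H^n(\Q_Z^H)\to\IC_Z^H$ is onto. By \eqref{eq:duality}, the number $\HRH(Z)+1$ is thus the least $i$ such that some $\IC^H_{Z_t}(-i)$ occurs in the cohomology of $T$.

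By (K1), the complex $T$ is an iterated extension of shifts of modules $\sM_y(-j)$ with $j\geq k$. By (K2), all of its factors $\IC^H_{Z_t}(-i)$ have $i\geq k$. If all had $i>k$, then (K1) would show that the stalks of $T$ have weights greater than $2k$, contrary to the choice of $k$. Hence $\HRH(Z)=k-1$.

We conclude as in \cite{BE}. Put $f(v)=\sum_if_iv^i$ and $E(v)=\sum_yv^{\dim O_y}(Q_y(v)-1)$. The intersection Poincar\'e polynomial $f+E$ is palindromic of degree $n$, so
\[
f(v)-v^nf(v^{-1})=v^nE(v^{-1})-E(v).
\]
By monotonicity \cite[Corollary 3.7]{BM}, the exponent $k$ occurs at the closed cell, so $E$ has order $k$. Each monomial $v^{\dim O_y+i}$ contributing to $E$ has $i\geq k$ and $n-\dim O_y\geq2i+1$. Thus $v^nE(v^{-1})$ has order greater than $k$, and $k$ is the least index with $f_k\neq f_{n-k}$.
\end{proof}

\section{Universality in type $\mathsf A$}\label{sec:universal}

We prove Theorem~\ref{thm:C} by attaching a cone of rank one tensors to a graph. We show that this cone is a transversal slice of a Schubert variety, and then compute its topology in low degrees.

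\subsection{The variety of a graph}\label{sec:graph}
Let $H$ be a simple graph with vertex set $[n]=\{1,\ldots,n\}$ and edge set $\mathcal E$, and let $D\geq1$. We call the elements of $[n]\sqcup\mathcal E$ \defi{nodes}. For each node $z$, fix a vector space $U_z$ of dimension $D$. Let $Y=Y(H,D)$ be the set of collections
\[
u_z\in U_z\quad(z\text{ a node}),\qquad
\mu_{k,c}\in U_k\otimes U_c\quad(c\in\mathcal E,\ k\in c),
\]
for which there exist lines $\Lambda_z\subseteq U_z$ with $u_z\in\Lambda_z$ and $\mu_{k,c}\in\Lambda_k\otimes\Lambda_c$.

Equivalently, for each node $z$, the matrix obtained by concatenating all of the data involving $U_z$ has rank at most one. So $Y$ is a closed cone, and it is a bipartite determinantal variety in the sense of \cite{IL}. It is irreducible, being the image of a vector bundle over $\prod_z\mathbb P(U_z)$.

For $t\in\W$, put $S_t=B^-tB^-/B^-\cong\C^{\ell(t)}$. The cell $O_t$ has an open neighborhood isomorphic to $O_t\times S_t$, in which each $Z_x$ becomes $O_t\times(Z_x\cap S_t)$ \cite[Lemma A.4]{KL}. The ideal of $Z_x\cap S_t$ in $\C[S_t]$ is a \defi{Kazhdan--Lusztig ideal} \cite{WY}.

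\begin{prop}\label{prop:slice}
Let $N=(n+|\mathcal E|)D+2n$. There are $x\leq t$ in the symmetric group on $N$ letters and a linear embedding of $Y$ in $S_t$ with image $Z_x\cap S_t$. The permutations can be computed in time polynomial in $N$.
\end{prop}

\begin{proof}
\emph{Coordinates.} Let $I$ be a set of size $N$ with two total orders, and write $\alpha\prec\beta$ if $\alpha$ precedes $\beta$ in both. Let $B$ be the stabilizer of the coordinate flag in $\C^I$ given by the first order. Let $F$ be the coordinate flag given by the second order, and define $t$ by $F\in O_t$. Then $S_t$ is parametrized by the flags $(1+a)F$, where $a=(a_{\beta\alpha})$ is a matrix with $a_{\beta\alpha}=0$ unless $\alpha\prec\beta$.

A \defi{cut} is a pair $(I_1,I_2)$ of initial segments for the two orders. Put
\[
I^-=I_1\cap I_2,\qquad I^+=I\setminus(I_1\cup I_2),\qquad J=I_2\setminus I_1.
\]
Eliminating the invertible block $1+a_{J,J}$ from the submatrix of $1+a$ with rows $I\setminus I_1$ and columns $I_2$ gives
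\begin{equation}\label{eq:schur}
\begin{gathered}
\dim\big(\C^{I_1}\cap(1+a)\C^{I_2}\big)=|I^-|-\rank\Xi,\\
\Xi=a_{I^+,I^-}-a_{I^+,J}(1+a_{J,J})^{-1}a_{J,I^-}.
\end{gathered}
\end{equation}
Thus any family of upper bounds on the ranks of the matrices $\Xi$ defines the intersection of $S_t$ with a union of Schubert varieties. Note that $\Xi_{\beta\alpha}-a_{\beta\alpha}$ is a signed sum of products of entries of $a$ along chains $\alpha\prec\cdots\prec\beta$ with at least two steps.

\smallskip
\emph{The two orders.} Write edges as pairs $jk$ with $j<k$. Let $I$ be the disjoint union of the following blocks:
\begin{itemize}
\item for each $k\in[n]$, a block $A_k$ of size $D$ and blocks $A'_k$ and $C_{0k}$ of size one;
\item for each edge $jk$, a block $C_{jk}$ of size $D$.
\end{itemize}
Each block is an interval in both orders, and the two orders are opposite within it. The first order is the concatenation, for $k=1,\ldots,n$, of the strings
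\[
A_k,\ C_{0k},\ C_{1k},\ \ldots,\ C_{k-1,k},\ A'_k.
\]
The second order is the concatenation, for $j=n,\ldots,1$, of the strings
\[
A'_j,\ A_j,\ C_{jn},\ C_{j,n-1},\ \ldots,\ C_{j,j+1},
\]
followed by $C_{0n},\ldots,C_{01}$. Blocks that do not exist are skipped. The complete list of relations between blocks is
\begin{equation}\label{eq:relations}
\begin{gathered}
A_l\prec C_{jk}\quad(j\leq l\leq k),\qquad
A'_l\prec C_{jk}\quad(j\leq l<k),\\
C_{j'k'}\prec C_{jk}\quad(j<j',\ k'<k).
\end{gathered}
\end{equation}
We call the following relations \defi{arrows}:
\[
A_k\prec C_{jk}\quad(j\geq0),\qquad A_j\prec C_{jk}\quad(j\geq1),\qquad A'_j\prec C_{jk}\quad(j\geq1).
\]
Let $S'\subseteq S_t$ be the linear subspace on which all entries outside the arrows vanish. No two arrows are composable, so $\Xi=a_{I^+,I^-}$ on $S'$ for every cut.

\smallskip
\emph{Conditions of rank zero.} For each block $C_{jk}$ with $j\geq0$, let $I_1$ be the union of the strings of the first order with index less than $k$. Let $I_2$ be the union of the strings of the second order with index greater than $j$. By \eqref{eq:relations}, the set $I^-$ consists of those predecessors of $C_{jk}$ that are not joined to it by an arrow. The set $I^+$ consists of the $C_{j'k'}$ with $j'\leq j$ and $k'\geq k$. No arrow goes from $I^-$ to $I^+$, so $\Xi=0$ on $S'$.

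Conversely, suppose $\Xi=0$ for all of these cuts. Let $\alpha\prec\beta$ lie outside the arrows. One of the cuts has $\alpha\in I^-$ and $\beta\in I^+$. Every chain from $\alpha$ to $\beta$ with at least two steps has a step outside the arrows. By induction on the size of the interval $[\alpha,\beta]$, the products along these chains vanish, and so $a_{\beta\alpha}=\Xi_{\beta\alpha}=0$. Hence these conditions define $S'$.

\smallskip
\emph{Conditions of rank one.} Take the cut whose two segments end with $A_k$. Then $I^-=A_k$, and $I^+$ consists of its successors. On $S'$, the matrix $\Xi$ is the concatenation of the arrows leaving $A_k$, together with zero rows.

For an edge $jk$, take the cut whose two segments end just before $C_{jk}$. Then $I^-$ consists of the predecessors of $C_{jk}$, and $I^+$ consists of $C_{jk}$ and its successors. An arrow into a successor $C_{j'k'}$ starts at a block with index $j'<j$ or $k'>k$, which is not in $I^-$. So on $S'$, the matrix $\Xi$ is the concatenation of the arrows entering $C_{jk}$, together with zero rows and columns.

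Put $U_k=(\C^{A_k})^*$ and $U_{jk}=\C^{C_{jk}}$. Read the arrow $A_k\prec C_{0k}$ as $u_k$, the arrow $A'_j\prec C_{jk}$ as $u_{jk}$, and the remaining arrows as the tensors $\mu$. The conditions $\rank\Xi\leq1$ for these two families of cuts then define $Y$ inside $S'$. Hence $Y$ is a union of varieties $Z_x\cap S_t$. Being irreducible, it equals one of them.

\smallskip
\emph{Computing $x$.} By \eqref{eq:schur}, the permutation $x$ is determined by the ranks of $a_{I^+,I^-}$ at a general point of $Y$, for the $(N+1)^2$ cuts. At such a point, each line $\Lambda_z$ is spanned by a vector with nonzero coordinates. After rescaling rows and columns, all entries belonging to one arrow equal a single parameter, and these parameters are independent. The rank is therefore the size of a largest matching by arrows between the blocks meeting $I^-$ and the blocks meeting $I^+$. This is computable in polynomial time.
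\end{proof}

\subsection{Cohomology in low degrees}
When $D$ is large, the highest local cohomology modules of $Y$ are concentrated at the vertex of the cone.

\begin{lemma}\label{lem:origin}
For $b<D$, the mixed Hodge module $H^b(\Q_Y^H)$ is supported at the origin, where it is the mixed Hodge structure $H^b_c(Y;\Q)$.
\end{lemma}

\begin{proof}
The group $\prod_z\mathrm{GL}(U_z)$ acts on $Y$, and so does the torus that scales each $u_z$ and each $\mu_{k,c}$ separately. An orbit of their product is determined by which of these vectors and tensors vanish. So there are finitely many orbits, and every orbit other than the origin has dimension at least $D$.

Exceptional restrictions of the sheaf $\Q_Y$ have no cohomology sheaves in negative degrees. Stratifying by orbits, it follows that $\Q_{Y\setminus\{0\}}$ lies in perverse degrees at least $D$. The same holds for its direct image under the open embedding in $Y$, since this functor is left $t$-exact. The localization triangle now identifies $H^b(\Q^H_Y)$ with $H^b_{\{0\}}(Y;\Q)$ for $b<D$. As $Y$ is a cone, the natural map $H^b_{\{0\}}(Y;\Q)\to H^b_c(Y;\Q)$ is an isomorphism.
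\end{proof}

We now choose $H$ and $D$. Let $\Delta$ be a flag complex on $\nu\geq1$ vertices. Let $H$ have $\nu+2$ copies of each vertex of $\Delta$. Join two copies when the underlying vertices are distinct and are not adjacent in $\Delta$. Put
\[
n=\nu(\nu+2),\qquad m=n+|\mathcal E|,\qquad b_0=2m+|\mathcal E|+1,\qquad D=b_0+\nu+1.
\]

Write $\Ind(H')$ for the complex of independent sets of a graph $H'$. If $H'$ is obtained from $H$ by deleting at most $\nu+1$ vertices, then the projection
\begin{equation}\label{eq:twins}
\Ind(H')\longrightarrow\Delta
\end{equation}
is a homotopy equivalence. Indeed, choosing a surviving copy of each vertex gives a section, and the resulting self-map of $\Ind(H')$ is contiguous to the identity.

\begin{prop}\label{prop:topology}
Let $Y=Y(H,D)$, and let $0\leq j\leq\nu$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $\Gr^W_{2m}H_c^{b_0+j}(Y;\Q)\cong\widetilde H^j(\Delta;\Q)(-m)$.
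\item Let $\Bbbk$ be a field with $\widetilde H^k(\Delta;\Bbbk)=0$ for all $k<j$. Then $H_c^b(Y;\Bbbk)=0$ for $b<b_0+j$, and $H_c^{b_0+j}(Y;\Bbbk)\cong\widetilde H^j(\Delta;\Bbbk)$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that a variety $T$ has \defi{type $(b_1,w)$} if $H_c^\bullet(T;\Q)$ has weights at least $2w$, and (i) and (ii) hold for all $0\leq j\leq \nu$ with $(T,b_1,w)$ in place of $(Y,b_0,m)$. If $T$ has type $(b_1,w)$, then:
\begin{itemize}
\item[(a)] $T\times\C$ has type $(b_1+2,w+1)$.
\item[(b)] A principal $\C^\times$-bundle $T'\to T$ has type $(b_1+1,w)$.
\item[(c)] If $T$ is closed in $T'$, and $T'\setminus T$ is stratified by varieties $T\times\C^k$ with $k\geq1$, then $T'$ has type $(b_1,w)$.
\end{itemize}
Here (a) is the K\"unneth formula. Assertion (b) follows from the Gysin sequence
\[
H_c^{b-2}(T)(-1)\to H_c^b(T)\to H_c^{b+1}(T')\to H_c^{b-1}(T)(-1).
\]
In (c), the compactly supported cohomology of $T'\setminus T$ has weights at least $2w+2$. Under the hypothesis of (ii), it vanishes in degrees less than $b_1+j+2$. The long exact sequence of the pair gives the claim.

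\smallskip
\emph{An arrangement complement.} Give the factor of $(\mathbb P^1)^{\mathcal E}$ indexed by an edge $c=kl$ the coordinates $[\xi_{k,c}:\xi_{l,c}]$. For $k\in[n]$, let $T_k$ be the locus where $\xi_{k,c}=0$ for all $c\ni k$. Put
\[
T=(\mathbb P^1)^{\mathcal E}\setminus\bigcup_kT_k.
\]
For $\sigma\subseteq[n]$, the intersection $T_\sigma=\bigcap_{k\in\sigma}T_k$ is empty unless $\sigma$ is independent. If $\sigma$ is independent, it is the product of the factors $\mathbb P^1$ indexed by the edges disjoint from $\sigma$. Consider the Mayer--Vietoris spectral sequence
\[
E_1^{r,s}=\bigoplus_{|\sigma|=r}H^s(T_\sigma)\ \Longrightarrow\ H_c^{r+s}(T).
\]
Its odd rows vanish. For independent $\sigma$, the group $H^{2f}(T_\sigma)$ has a monomial basis indexed by the sets $\mathcal F$ of $f$ edges disjoint from $\sigma$. Restriction takes each basis element to the one with the same index, or to zero. Hence
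\[
E_2^{r,2f}=\bigoplus_{|\mathcal F|=f}\widetilde H^{r-1}(\Ind(H_{\mathcal F})),
\]
where $H_{\mathcal F}$ is obtained from $H$ by deleting all endpoints of edges in $\mathcal F$.

Over $\Q$, row $s$ is pure of weight $s$, so $W_0H^r_c(T)\cong\widetilde H^{r-1}(\Delta)$ by \eqref{eq:twins}. Now assume the hypothesis of (ii), and let $r+2f\leq j+1$. Then $2f\leq\nu+1$, so \eqref{eq:twins} applies to each $H_{\mathcal F}$. The only term in this range that can be nonzero is $E_2^{j+1,0}\cong\widetilde H^j(\Delta;\Bbbk)$. It neither receives nor supports a nonzero differential. Thus $T$ has type $(1,0)$.

\smallskip
\emph{Passing to $Y$.} Let $T'$ be the set of tuples $(\xi_{k,c})$ of complex numbers such that each node occurs in the index of some nonzero entry. This is a principal $(\C^\times)^{\mathcal E}$-bundle over $T$. By (a) and (b), the variety $T'\times\C^m$ has type $(b_0,m)$.

Let $Y^\circ\subseteq Y$ be the open set where each node occurs in the index of some nonzero $\mu_{k,c}$. On $Y^\circ$ the lines $\Lambda_z$ are unique. They define a map $Y^\circ\to\prod_z\mathbb P(U_z)$ with fiber $T'\times\C^m$. This map is a trivial bundle over each cell of the standard affine paving, since the tautological line bundles are trivial there. By (c), the variety $Y^\circ$ has type $(b_0,m)$.

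Finally, stratify $Y\setminus Y^\circ$ according to which $\mu_{k,c}$ vanish. On each stratum there is a node $z$ at which all of them vanish. The vector $u_z$ is then unconstrained, so the stratum has a factor $\C^D$. Therefore $H^b_c(Y\setminus Y^\circ)=0$ and $H^b_c(Y^\circ)\cong H_c^b(Y)$ for $b<2D$. This range contains all $b\leq b_0+\nu$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $x$ and $t$ from Proposition~\ref{prop:slice}, and put $q_0=\ell(t)-b_0$. The number $N$ is polynomial in $\nu$. By \eqref{eq:duality} and Lemma~\ref{lem:origin}, for $b<D$ we have
\begin{equation}\label{eq:top-modules}
\sH_Y^{\ell(t)-b}(\sO^H_{S_t})\cong \IC^H_{\{0\}}\otimes H^b_c(Y;\Q)^\vee(-\ell(t)).
\end{equation}
On the open set $O_t\times S_t$, the module $\sH^q_{Z_x}(\sO_X^H)$ is $\sO^H_{O_t}\boxtimes\sH^q_Y(\sO^H_{S_t})$, and $\sL_{t,m}$ is $\sO^H_{O_t}\boxtimes\IC^H_{\{0\}}(m-\ell(t))$. Since $b_0+\nu<D$, the two assertions follow from the two parts of Proposition~\ref{prop:topology}.
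\end{proof}

For generic determinantal ideals over $\C$, the arithmetic rank equals the cohomological dimension \cite{BS}. For Kazhdan--Lusztig ideals, the two can be far apart.

\begin{cor}\label{cor:ara}
For every $g\geq1$, there is a Kazhdan--Lusztig ideal $\mathfrak a$ of type $\mathsf A$ over $\C$ with $\operatorname{ara}(\mathfrak a)\geq\operatorname{cd}(\mathfrak a)+g$.
\end{cor}

\begin{proof}
Let $\Delta$ be a flag triangulation of the wedge of $\mathbb{RP}^2$ with a sphere of dimension $g+1$. Let $\mathfrak a$ be the ideal of $Y$ in $\C[S_t]$. By \eqref{eq:top-modules} and Proposition~\ref{prop:topology}(ii), we have $\operatorname{cd}(\mathfrak a)=q_0-g-1$.

Suppose $Y$ is the zero set of $r$ polynomials. Then $S_t\setminus Y$ is a union of $r$ affine open sets, so its cohomology with coefficients in $\mathbb F_2$ vanishes above degree $\ell(t)+r-1$. By Poincar\'e duality, $H^b_c(Y;\mathbb F_2)=0$ for $b<\ell(t)-r$. But $H_c^{b_0+1}(Y;\mathbb F_2)\neq0$ by Proposition~\ref{prop:topology}(ii). Hence $r\geq q_0-1$.
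\end{proof}

\section{Complexity}\label{sec:complexity}

The lower bound in Theorem~\ref{thm:D} comes from Theorem~\ref{thm:C}, and the upper bound comes from Theorem~\ref{thm:A}.

\subsection{The lower bound}
Deciding whether a flag complex has homology in a given degree is PSPACE-complete by work of Rudolph \cite{Rud}, following \cite{CK,KK}. For the local cohomological defect, we need this degree to be the lowest one in which homology can occur. We give a direct proof, using the idea of \cite{CK,KK} of filling cycles in a join.

\begin{lemma}\label{lem:hard}
The following problem is PSPACE-hard. Given the graph of a flag complex $\Delta$ and an integer $0\leq j\leq\dim\Delta$ such that $\widetilde H_k(\Delta;\Q)=0$ for all $k<j$, decide whether $\widetilde H_j(\Delta;\Q)\neq0$.
\end{lemma}

\begin{proof}
\emph{A machine that restarts.} Fix a deterministic one-tape machine $\mathsf M$ that decides a PSPACE-complete language in polynomial space. Given an input $w$, choose $n\geq3$, polynomial in $|w|$, so that $\mathsf M$ uses at most $n$ cells and fewer than $2^n-1$ steps on $w$.

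Consider a second deterministic machine on a tape of $n$ cells with two tracks. One track holds a configuration of $\mathsf M$, and the other holds a binary counter. The head sweeps back and forth across the whole tape. A \defi{reset} is a round trip that writes the initial configuration for $w$ and sets the counter to zero. Every other round trip performs a step of $\mathsf M$, if possible, and increments the counter. The machine resets when $\mathsf M$ accepts. It halts when $\mathsf M$ rejects or the counter overflows.

We let the transition rule depend on the position of the head, so that the sets of states and symbols do not depend on $w$. From any configuration, the counter forces a reset or a halt. Hence this machine has an infinite run, from some configuration, if and only if $\mathsf M$ accepts $w$.

\smallskip
\emph{Linear relations.} Encode configurations as words in $\mathcal A^n$, for a fixed alphabet $\mathcal A$. Each letter records a tape symbol together with either the state, at the head, or the side on which the head lies. The words that encode configurations are characterized by conditions on adjacent letters and on the two end letters.

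A \defi{local relation} consists of three consecutive positions and an element of $\mathbb Z[\mathcal A^3]$ of the form $\omega$ or $\omega-\omega'$. It is imposed on $\Q[\mathcal A^n]$ for all choices of the other $n-3$ letters. We impose $\omega$ for each window that violates the conditions above or shows the head in a halting situation. We impose $\omega-\omega'$ for each legal window $\omega$ that a move of the machine, taking place within the window, changes into $\omega'$. Such a replacement takes configurations to configurations, and other words to other words.

There are $O(n)$ relations. The quotient $Q$ of $\Q[\mathcal A^n]$ has a basis indexed by the connected components of the configuration graph that contain no halting configuration. Since the machine is deterministic, $Q\neq0$ if and only if it has an infinite run.

\smallskip
\emph{The complex.} Let $\Theta$ be the discrete complex $\mathcal A\sqcup\{*\}$, so that $\widetilde H_0(\Theta;\mathbb Z)=\mathbb Z[\mathcal A]$. The $n$-fold join $\Delta_0=\Theta^{*n}$ is flag. Its reduced rational homology is $\Q[\mathcal A^n]$, in degree $n-1$.

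The join $\Theta^{*3}$ is simply connected. By the Hurewicz theorem, each local relation $\tau\in H_2(\Theta^{*3};\mathbb Z)$ is represented by a simplicial map from a triangulated $2$-sphere. Form its simplicial mapping cone, and barycentrically subdivide the simplices not in $\Theta^{*3}$. The result is a flag complex $E_\tau$ that contains $\Theta^{*3}$ as an induced subcomplex. Only finitely many complexes $E_\tau$ are needed, independently of $w$.

Join $E_\tau$ with the $n-3$ copies of $\Theta$ outside the window of $\tau$. Let $\Delta$ be the union of these complexes, one for each relation, glued along $\Delta_0$. New vertices belonging to different relations are not adjacent, so $\Delta$ is flag. It has $O(n)$ vertices.

By excision and the K\"unneth formula for joins, $H_\bullet(\Delta,\Delta_0;\Q)$ is $\bigoplus_\tau\Q[\mathcal A^{n-3}]$, concentrated in degree $n$. On the summand indexed by $\tau$, the boundary map inserts $\pm\tau$ in its window. Hence $\widetilde H_k(\Delta;\Q)=0$ for $k<n-1$, and $\widetilde H_{n-1}(\Delta;\Q)\cong Q$.
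\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:space}
For permutations $x,t$ on $N$ letters, the numbers $\dim H_q(K(x,t)_i)$ can be computed in space polynomial in $N$.
\end{lemma}

\begin{proof}
Choose a reduced word $\underline s$ of $t$. Define $K(x,\underline s)_i$ by using $\sB(\underline s)$ in place of $\sB_t$ in \eqref{eq:V} and \eqref{eq:K}. The construction is additive, so (S5) gives
\begin{equation}\label{eq:recursion}
\dim H_q(K(x,\underline s)_i)=\dim H_q(K(x,t)_i)+\sum_{u<t}\sum_jc_{u,j}\dim H_q(K(x,u)_{i-j}).
\end{equation}
All of these integers have polynomially many bits. The usual Hecke algebra recursions have polynomial depth, and they compute the $c_{u,j}$ in polynomial space. Since \eqref{eq:recursion} is a recursion of depth at most $\ell(t)$, it suffices to compute its left side.

The left $R$-module $\sB(\underline s)$ has a basis of $2^{\ell(t)}$ tensors $1\otimes g_1\otimes\cdots\otimes g_{\ell(t)}$, where $g_k$ is $1$ or the fundamental coweight of $s_k$. A bimodule map of degree $-i$ to $R_y$ is given by the images of this basis, which are polynomials of degree at most $\ell(t)$. Compatibility with right multiplication by the fundamental coweights is a linear system in their coefficients. This system has size $2^{N^{O(1)}}$. Each of its entries is computed in polynomial space, by moving a polynomial across the tensor signs with divided differences.

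Combining these systems over all $y$, we obtain rational matrices $E$ and $\Pi$ of the same kind with $K_q(x,\underline s)_i=\Pi(\ker E)$. The dimension of this space is $\rank\binom{E}{\Pi}-\rank E$. The rank of the differential is obtained in the same way, after composing $\Pi$ with the matrix of signs. (For the signs, fix a reduced word for each permutation. The chain of its prefixes is a maximal chain in the corresponding lower interval. For $y\lessdot z$, let $\varepsilon(z,y)$ record the parity of the number of flips needed to pass from the chain of $z$ to the chain of $y$ followed by $z$. This parity is well defined because a valid choice of signs exists. The resulting signs are valid, and graph reachability computes them in polynomial space.)

The rank of a rational matrix can be computed in space polylogarithmic in its size \cite{Mul,Bor}. Recomputing entries whenever they are needed gives the result.
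\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:A}, equation \eqref{eq:lcdef} and Lemma~\ref{lem:space}, both problems lie in PSPACE. Let $(\Delta,j)$ be an instance of the problem in Lemma~\ref{lem:hard}, and take $x,t,q_0$ from Theorem~\ref{thm:C}. By part (ii) of that theorem,
\[
\widetilde H_j(\Delta;\Q)\neq0
\iff \big[\sH^{q_0-j}_{Z_x}(\sO_X):\IC_{Z_t}\big]\neq0
\iff \lcdef_t(Z_x)\geq q_0-j-\ell(x).
\]
Thus both problems are PSPACE-hard.
\end{proof}

\begin{thebibliography}{Soe07}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Differential operators on the base affine space and a study of $\mathfrak g$-modules}, in Lie groups and their representations, Halsted, 1975, 21--64.

\bibitem[BW]{BW} S.~Billey and G.~Warrington, \emph{Kazhdan--Lusztig polynomials for 321-hexagon-avoiding permutations}, J. Algebraic Combin. 13 (2001), 111--136.

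\bibitem[Bj\"o]{Bjo} A.~Bj\"orner, \emph{Posets, regular CW complexes and Bruhat order}, European J. Combin. 5 (1984), 7--16.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BE]{BE} A.~Bj\"orner and T.~Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. 170 (2009), 799--817.

\bibitem[Bor]{Bor} A.~Borodin, \emph{On relating time and space to size and depth}, SIAM J. Comput. 6 (1977), 733--744.

\bibitem[BM]{BM} T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. 321 (2001), 533--551.

\bibitem[BS]{BS} W.~Bruns and R.~Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc. 22 (1990), 439--445.

\bibitem[Car]{Car} J.~Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56 (1994), 53--61.

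\bibitem[CK]{CK} M.~Crichigno and T.~Kohler, \emph{Clique homology is $\mathrm{QMA}_1$-hard}, arXiv:2209.11793.

\bibitem[DOR]{DOR} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\Q$-homology manifolds}, preprint, 2025.

\bibitem[Fie]{Fie} P.~Fiebig, \emph{The combinatorics of category $\mathcal O$ over symmetrizable Kac--Moody algebras}, Transform. Groups 11 (2006), 29--49.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[IL]{IL} J.~Illian and L.~Li, \emph{Gr\"obner bases for bipartite determinantal ideals}, preprint, 2023.

\bibitem[KT]{KT} M.~Kashiwara and T.~Tanisaki, \emph{Parabolic Kazhdan--Lusztig polynomials and Schubert varieties}, J. Algebra 249 (2002), 306--325.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

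\bibitem[Kem]{Kem} G.~Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. 29 (1978), 310--396.

\bibitem[KV]{KV} H.~Kim and S.~Venkatesh, \emph{Local cohomology and singular cohomology of toric varieties via mixed Hodge modules}, arXiv:2505.10417.

\bibitem[KK]{KK} R.~King and T.~Kohler, \emph{Gapped clique homology on weighted graphs is $\mathrm{QMA}_1$-hard and contained in QMA}, arXiv:2311.17234.

\bibitem[Mul]{Mul} K.~Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987), 101--104.

\bibitem[Mus]{Mus} M.~Musta\c t\u a, \emph{Local cohomology at monomial ideals}, J. Symbolic Comput. 29 (2000), 709--720.

\bibitem[PP]{PP} S.~G. Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, preprint.

\bibitem[Per1]{Per1} M.~Perlman, \emph{Local cohomology with support in Schubert varieties}, arXiv:2405.02142.

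\bibitem[Per2]{Per2} M.~Perlman, \emph{Local cohomology with Schubert support on compact Hermitian symmetric spaces}, arXiv:2609.22960.

\bibitem[Pol]{Pol} P.~Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory 3 (1999), 90--104.

\bibitem[RW]{RW} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. London Math. Soc. 94 (2016), 709--725.

\bibitem[Rud]{Rud} D.~Rudolph, \emph{Towards a universal gateset for $\mathrm{QMA}_1$}, preprint, 2024.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Irv]{Irv} R.~Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 47--65.

\bibitem[Soe90]{Soe90} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

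\bibitem[Soe92]{Soe92} W.~Soergel, \emph{The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. 429 (1992), 49--74.

\bibitem[Soe07]{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007), 501--525.

\bibitem[Wil]{Wil} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. 30 (2017), 1023--1046.

\bibitem[WY]{WY} A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties}, J. Algebra 320 (2008), 495--520.

\end{thebibliography}

\end{document}
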